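# The Topological Leray Theorem on Infinite Dimensional Complex Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the cohesive sheaves $\mathcal S$ over a locally Stein Banach manifold for which Stein covers compute cohomology as a topological vector space. For both the countable cover and the compact–open topology, this happens in all degrees exactly when gluing two sections is continuous. The condition holds for all Banach bundles in both topologies, and for many more sheaves in the first. Separation, the hypothesis under which Lempert stated the theorem, turns out to be neither necessary nor sufficient. With a finer topology on cohomology, the theorem holds for every cohesive sheaf.

## 1. Introduction

Cohesive sheaves, introduced by Lempert and Patyi in [LP], take the place of coherent sheaves on complex Banach manifolds. In [L1] Lempert used the countable cover topology $\tau_\delta$ to topologize their cohomology groups. His main result, [L1, Theorem 4.5], asserts that if a cohesive sheaf $\mathcal S\to M$ is separated and $\mathfrak U$ is a Stein cover, then the canonical map
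$$H^q(\mathfrak U,\mathcal S)\to\check H^q(M,\mathcal S)\tag{1.1}$$
is an isomorphism of topological vector spaces. He gave a nonseparated sheaf for which this fails, and noted that no such theorem could be proved for the other usual topologies.

Our goal is to find the exact range of validity of this topological Leray theorem. The main result, Theorem 4.2, concerns arbitrary cohesive sheaves, and the compact–open topology $\tau_0$ as well as $\tau_\delta$. It says that (1.1) is a topological isomorphism for all open subsets, Stein covers and degrees if and only if this is so in degree $0$ for covers of a Stein set by two Stein sets. In Theorems 4.4 and 4.5 we verify the criterion. It holds in both topologies for holomorphic Banach bundles. In $\tau_\delta$ it holds whenever the spaces of sections are Hausdorff and satisfy a form of Vitali's theorem, for instance for ideal sheaves of direct submanifolds and the corresponding quotients.

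A hypothesis other than separation is really needed, because [L1, Theorem 4.5] is incorrect as stated. (We refer throughout to the arXiv version.) Theorem 7.1 gives, in every degree, a separated cohesive sheaf over an open subset of Hilbert space for which (1.1) is not a homeomorphism. The proof in [L1, section 5] identifies a closed subspace of a direct limit of Banach spaces with the direct limit of its intersections with these spaces, and the two topologies can differ. So even the case of Banach bundles, which is used in [L2], requires a new argument. What that proof does establish is a theorem on a finer topology. In Theorem 8.1 we prove the latter with no separation hypothesis at all.

In finite dimensions such results rest on the open mapping theorem for Fréchet spaces, which is unavailable here. Instead we show that a continuous seminorm depends only on germs along a compact set, and work near that set. Several earlier ideas enter. The reduction to covers by two sets goes back to Cartan and Tate [T], and Theorem 4.2 is analogous to the theorem of Kedlaya and Liu that sheafy adic Banach rings are acyclic [KL, section 2.4]. Lemma 5.1 is a vector valued form of a theorem of Dineen and Mujica [D, M2]. The telescoping sum in section 6 comes from the Palamodov–Retakh theory of acyclic inductive limits, see [W, Chapter 6]. Leiterer [Le] based his sheaves on $\ell^1$ spaces, which we use in Lemma 6.2. The device of treating a bounded family of cocycles as a single cocycle is from [L1].

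## 2. Homology groups of precosheaves

In this section $\mathcal B$ is a family of open subsets of a topological space, closed under finite intersections. A precosheaf $D$ is a covariant functor from $\mathcal B$ to vector spaces. Covers will consist of members of $\mathcal B$. For a cover $\mathfrak U=\{U_i\}_{i\in I}$ and a simplex $s=(i_0,\dots,i_q)$ put $U_s=U_{i_0}\cap\dots\cap U_{i_q}$. The spaces
$$C_q(\mathfrak U)=\bigoplus_{s\in I^{q+1}}D(U_s),\qquad q\ge0,$$
form the Čech chain complex. If $\mathfrak U$ covers $U\in\mathcal B$, the complex can be augmented by $C_{-1}(\mathfrak U)=D(U)$. We call $\mathfrak U$ *acyclic* if the augmented complex is exact, and *good* if $\mathfrak U|W=\{U_i\cap W\}$ is acyclic for all $W\in\mathcal B$ contained in $U$.

The standard homotopy formulas [S, Chapter I] give three facts. A cover of $U$ that has $U$ as a member is acyclic. If two covers refine each other and one is acyclic, so is the other. Finally, chains can be replaced by alternating chains, so that a cover $\{V_1,V_2\}$ of $U$ is acyclic exactly when
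$$0\to D(V_1\cap V_2)\to D(V_1)\oplus D(V_2)\to D(U)\to0\tag{2.1}$$
is exact.

**Lemma 2.1.** *Let $\mathfrak U,\mathfrak V$ cover the same open set, with $\mathfrak V$ finer than $\mathfrak U$. If every $\mathfrak V|U_s$ is acyclic, the refinement map $C_\bullet(\mathfrak V)\to C_\bullet(\mathfrak U)$ of unaugmented complexes is a quasi-isomorphism.*

*Proof.* Let $K(\mathfrak U,\mathfrak V)$ be the total complex of the double complex $\bigoplus D(U_s\cap V_t)$. Its augmentation to $C_\bullet(\mathfrak U)$ is a quasi-isomorphism by assumption. So is its augmentation to $C_\bullet(\mathfrak V)$, since $V_t$ is a member of $\mathfrak U|V_t$. The same applies to $K(\mathfrak U,\mathfrak U)$.

Refinement in the second variable gives a map $K(\mathfrak U,\mathfrak V)\to K(\mathfrak U,\mathfrak U)$. Under the first augmentations it corresponds to the identity, and under the second to the refinement map. Hence the latter is a quasi-isomorphism. ∎

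**Lemma 2.2.** *Let $\mathfrak U,\mathfrak V$ be covers of $U\in\mathcal B$.*

*(a) If $\mathfrak V$ is good and finer than $\mathfrak U$, then $\mathfrak U$ is good.*

*(b) If $\mathfrak U$ and $\mathfrak V$ are good, so is their common refinement $\mathfrak W=\{U_i\cap V_j\}$.*

*Proof.* The hypotheses persist under restriction, so it suffices to prove acyclicity. Part (a) follows from Lemma 2.1. In (b), $\mathfrak W|U_s$ and $\mathfrak V|U_s$ refine each other, so Lemma 2.1 applies to $\mathfrak U$ and $\mathfrak W$. ∎

## 3. Cohesive sheaves

We use the terminology of [L1, section 3]. A complex manifold is *Stein* if each component is biholomorphic to a closed direct submanifold of a pseudoconvex open set in a Banach space with a Schauder basis. It is *locally Stein* if it has a cover by Stein open sets, called a Stein cover. The intersection of two Stein open sets is Stein [L1, Proposition 3.1].

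For a Banach space $F$, the sheaf $\mathcal O^F$ of $F$-valued holomorphic germs is called *plain*. Plain homomorphisms $\mathcal O^E\to\mathcal O^F$ are those induced by holomorphic functions with values in $\operatorname{Hom}(E,F)$. An *analytic sheaf* is an $\mathcal O$-module $\mathcal S$ with distinguished submodules $\mathbf{Hom}(\mathcal O^E,\mathcal S)$ of the sheaves of $\mathcal O$-homomorphisms. These must be stable under composition with plain homomorphisms, and contain all homomorphisms when $E=\mathbb C$. Subsheaves and quotients inherit analytic structures; analytic homomorphisms into a quotient are those that lift locally.

A *complete resolution* is a sequence of analytic homomorphisms
$$\cdots\to\mathcal O^G\xrightarrow{\ \psi\ }\mathcal O^F\xrightarrow{\ \varphi\ }\mathcal S\to0\tag{3.1}$$
that induces exact sequences on the sections of $\mathbf{Hom}(\mathcal O^E,\cdot)$, for all $E$, over open sets biholomorphic to pseudoconvex sets. The sheaf $\mathcal S$ is *cohesive* if it has complete resolutions locally. The following theorem comes from [LP, P1]; see [L1, Theorem 3.7 and Lemma 3.8].

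**Theorem 3.1.** *Let $\mathcal S$ be a cohesive sheaf over a Stein manifold $U$, and $E$ a Banach space.*

*(a) $\mathcal S$ has a complete resolution over $U$. Any such resolution induces an exact sequence on the sections of $\mathbf{Hom}(\mathcal O^E,\cdot)$ over each Stein open $V\subset U$.*

*(b) $H^q(U,\mathbf{Hom}(\mathcal O^E,\mathcal S))=0$ for $q\ge1$.*

The case $E=\mathbb C$ concerns $\mathcal S$ itself. By Leray's theorem, the sheaves in (b) have no higher cohomology on Stein covers of Stein sets. On any locally Stein manifold, refinement of Stein covers therefore induces bijections in their cohomology [S, Chapter I, §4].

The sheaf of sections of a holomorphic Banach bundle is cohesive. If $N$ is a closed direct submanifold of a locally Stein manifold and $\mathcal J\subset\mathcal O^F$ consists of the germs vanishing on $N$ to a given order, then $\mathcal J$ and $\mathcal O^F/\mathcal J$ are cohesive [LP, 10.3 and 4.5]. In particular, by (b), Banach valued holomorphic functions extend from closed direct submanifolds of Stein manifolds.

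We shall apply these results to families. A family $(f_a)_{a\in A}$ in $\mathcal O^F(U)$ is *locally bounded* if it is uniformly bounded near each point. Equivalently, it defines a holomorphic function with values in $\ell^\infty(A,F)=\operatorname{Hom}(\ell^1(A),F)$. Likewise, a sequence tends to $0$ uniformly on compact sets exactly when it defines a holomorphic function with values in $c_0(F)$. We write $\|f\|_Q=\sup_Q\|f\|$.

The next lemma is in the spirit of [Z, P2].

**Lemma 3.2.** *A second countable Stein manifold is biholomorphic to a closed direct submanifold of an infinite dimensional Banach space $Y$ with a Schauder basis.*

*Proof.* Let $\Omega$ be pseudoconvex in a space $X$ with a basis. By Patyi's theorem [P3], every locally bounded real function on $\Omega$ is dominated by $\|h\|$ for some Banach valued holomorphic $h$. Apply this to $1/\operatorname{dist}(\cdot,X\setminus\Omega)$. Since $h(\Omega)$ is separable, we may take the target to be $C[0,1]$. The graph of $h$ over a closed direct submanifold of $\Omega$ is then closed and direct in $X\oplus C[0,1]$.

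Thus the $n$th component of our manifold embeds in a space $Y_n$, whose basis can be assumed monotone. Place it in $\{n\}\times Y_n\subset\mathbb C\oplus(\bigoplus Y_n)_{\ell^1}$. ∎

For such a space $Y$ we write $B$ for the open unit ball and $\pi_n$ for the basis projections, with $\pi_0=0$. We renorm so that all $\pi_n-\pi_m$ and $1-\pi_n$ have norm at most $1$.

## 4. The topologies on analytic cohomology groups

Let $U$ be a second countable Stein manifold. On $\mathcal O^F(U)$ we consider the compact–open topology $\tau_0$ and the finer countable cover topology $\tau_\delta$. A seminorm is $\tau_\delta$-continuous exactly when it is bounded on locally bounded sets; cf. [L1, Proposition 5.1]. The letter $\tau$ will stand for either topology.

For cohesive $\mathcal S$, give $\Gamma(U,\mathcal S)$ the quotient topology under the map $\varphi$ of (3.1). By Theorem 3.1(a) this does not depend on the resolution, and restrictions and analytic homomorphisms are continuous. The topology is the product of the topologies over the components of $U$, and we take this as the definition if there are uncountably many components.

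If $\mathfrak U$ is a Stein cover of $M$, give $C^q(\mathfrak U,\mathcal S)=\prod\Gamma(U_s,\mathcal S)$ the product topology, the cocycles $Z^q$ the subspace topology, and $H^q$ the quotient topology. Then $\check H^q(M,\mathcal S)$ is the locally convex direct limit over Stein covers. For Stein $M$ we put $C^{-1}(\mathfrak U,\mathcal S)=\Gamma(M,\mathcal S)$.

For $\tau=\tau_\delta$ these are the topologies of [L1], up to a set theoretic point. There $\tau_\delta$ is applied directly to $\coprod U_s$. By the Mackey–Ulam theorem this gives the product topology, unless the number of components is at least a measurable cardinal.

**Definition 4.1.** A cohesive sheaf $\mathcal S$ is *$\tau$-local* if, whenever a Stein open set $U$ is the union of Stein open sets $V_1,V_2$, the restriction map $\Gamma(U,\mathcal S)\to\Gamma(V_1,\mathcal S)\oplus\Gamma(V_2,\mathcal S)$ is a topological embedding.

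Here is the main theorem.

**Theorem 4.2.** *Let $\mathcal S$ be a cohesive sheaf over a locally Stein manifold $M$, and let $\tau$ be $\tau_0$ or $\tau_\delta$. The following are equivalent.*

*(a) $\mathcal S$ is $\tau$-local.*

*(b) For every Stein cover $\mathfrak V$ of a Stein open subset of $M$ and every $q\ge0$, the map $\delta\colon C^{q-1}(\mathfrak V,\mathcal S)\to Z^q(\mathfrak V,\mathcal S)$ is open.*

*(c) For every open $M'\subset M$, every Stein cover $\mathfrak U$ of $M'$ and every $q\ge0$, the canonical map $H^q(\mathfrak U,\mathcal S)\to\check H^q(M',\mathcal S)$ is an isomorphism of topological vector spaces.*

Next we give a sufficient condition that can be checked near each point. If $V$ is an open set over which (3.1) is defined, put
$$\|\sigma\|_V=\inf\{\|f\|_V: f\in\mathcal O^F(V),\ \varphi f=\sigma|V\}\in[0,\infty].$$
A family of sections $\sigma_a$ is *locally bounded* if each point has a neighborhood $V$ with $\sup_a\|\sigma_a\|_V<\infty$. A net tends to $0$ *locally uniformly* if each point has a neighborhood $V$ with $\|\sigma_a\|_V\to0$. Two choices of $\varphi$ locally factor through each other by bounded plain homomorphisms, so these notions are intrinsic.

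**Definition 4.3.** A cohesive sheaf $\mathcal S$ is *Hausdorff* if $(\Gamma(U,\mathcal S),\tau_\delta)$ is Hausdorff for every Stein open $U$. It has the *Vitali property* if, for every such $U$, each locally bounded net in $\Gamma(U,\mathcal S)$ that tends to $0$ in $\tau_\delta$ does so locally uniformly.

It suffices to check either property on a basis of Stein open sets. For comparison, [L1] calls $\mathcal S$ *separated* if every analytic homomorphism $\chi\colon\mathcal O^E|U\to\mathcal S|U$, with $U$ open, satisfies two conditions:

(i) its kernel on $\mathcal O^E(U)$ is $\tau_\delta$-closed;

(ii) if it annihilates the constants, it is zero.

Condition (i) implies that $\mathcal S$ is Hausdorff. We shall not need (ii).

**Theorem 4.4.** *A Hausdorff cohesive sheaf with the Vitali property is $\tau_\delta$-local.*

Call a subsheaf $\mathcal T\subset\mathcal S$ *closed* if $\Gamma(U,\mathcal T)$ is $\tau_\delta$-closed in $\Gamma(U,\mathcal S)$ for all Stein open $U$.

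**Theorem 4.5.** *Over a locally Stein manifold $M$, the statements of Theorem 4.2 hold in the following cases.*

*(a) $\mathcal S$ is the sheaf of sections of a holomorphic Banach bundle, and $\tau$ is $\tau_0$ or $\tau_\delta$.*

*(b) $\mathcal S$ is $\mathcal J$ or $\mathcal O^F/\mathcal J$, where $\mathcal J\subset\mathcal O^F$ consists of the germs vanishing to order $k$ on a closed direct submanifold, and $\tau=\tau_\delta$.*

*(c) $\mathcal S$ is a closed cohesive subsheaf of a sheaf in (a) or (b), and $\tau=\tau_\delta$.*

*(d) $\dim M<\infty$ and $\mathcal S$ is a Hausdorff cohesive sheaf; here $\tau_0=\tau_\delta$.*

Case (d) also follows from the open mapping theorem. We list it to show that Theorem 4.4 contains the finite dimensional result. In infinite dimensions we verify $\tau_0$-locality only for bundles.

## 5. The proof of Theorem 4.2

We start with seminorms on entire functions. The space $Y$ is as in section 3.

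**Lemma 5.1.** *Let $p$ be a $\tau_\delta$-continuous seminorm on $\mathcal O^F(Y)$. There is a compact convex balanced $L\subset Y$ such that for each $\varepsilon>0$, with some constant $C_\varepsilon$,*
$$p(P)\le C_\varepsilon\|P\|_{L+\varepsilon B}$$
*for all continuous homogeneous polynomials $P\colon Y\to F$.*

*Proof.* There are $R,C_0$ with $p(P)\le C_0\|P\|_{RB}$. Otherwise $p$ would be unbounded on a sequence with $\|P_n\|_{nB}\le1$, and such a sequence is locally bounded.

Put $\lambda_k=2-2^{-k}$. We construct $0=n_0<n_1<\cdots$ so that the sets
$$A_k=\{x:\|(\pi_{n_{j+1}}-\pi_{n_j})x\|\le2^{-j}R\text{ for }j<k,\ \ \|x-\pi_{n_k}x\|\le2^{-k}R\}$$
satisfy, for homogeneous $P$ of any degree $m$,
$$p(P)\le C_k\lambda_k^m\|P\|_{A_k}.\tag{5.1}$$
This holds for $k=0$. Assume it for $k$, and for $n>n_k$ let $A(n)$ be the set $A_{k+1}$ that results from choosing $n_{k+1}=n$.

Suppose $\|P\|_{A(n)}\le1$. Write $P=\sum_{j=0}^mP_j$, with $P_j$ homogeneous of degree $j$ in $x-\pi_nx$ and of degree $m-j$ in $\pi_nx$. Cauchy's estimates give $\|P_j\|_{A(n)}\le1$. If $x\in A_k$, then $\pi_nx+(x-\pi_nx)/2\in A(n)$, whence $\|P_j\|_{A_k}\le2^j$. Fix $\theta\in(0,1)$ with $2^\theta\lambda_k\le\lambda_{k+1}$. By (5.1),
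$$\sum_{j\le\theta m}p(P_j)\le2C_k\lambda_{k+1}^m.$$

It remains to estimate $Q=\sum_{j>\theta m}P_j$. With $a=2^{k+1}/R$ we have $\|P_j(x)\|\le(a\|\pi_nx\|)^{m-j}(a\|x-\pi_nx\|)^j$. Therefore
$$\|Q(x)\|\le m\big[(1+a\|x\|)(a\|x-\pi_nx\|)^\theta\big]^m\qquad\text{if }a\|x-\pi_nx\|\le1.$$
Each point has a neighborhood on which the bracket is at most $1/2$ for all large $n$. Hence, however we choose one such $Q$ for each $n$, we obtain a locally bounded sequence. It follows that for some $n$ the seminorm $p$ is bounded on the set of all the corresponding $Q$. Taking this $n$ as $n_{k+1}$ gives (5.1) for $k+1$.

The set $L=\{x:\|(\pi_{n_{j+1}}-\pi_{n_j})x\|\le2^{1-j}R\text{ for all }j\}$ is compact, convex and balanced. Since $2A_k\subset L+2^{1-k}R\overline B$ and $p(P)\le C_k\|P\|_{2A_k}$, it has the required property. ∎

Let $W\subset Y$ be open, convex and balanced, and expand $g\in\mathcal O^F(W)$ in homogeneous polynomials, $g=\sum g_m$. Suppose $g$ ranges over a locally bounded set. By Cauchy's estimates, each compact subset of $W$ has a neighborhood $O$ on which
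$$\|g_m\|_O\le C\rho^m,\qquad\rho<1,\tag{5.2}$$
uniformly in $g$. In particular the sequence $n\sum_{m>n}g_m$ is locally bounded, so the expansion converges in $\tau_\delta$.

**Lemma 5.2.** *Let $U\subset Y$ be a closed direct submanifold, $V\subset U$ a Stein open set, and $\mathcal S\to V$ cohesive. For $W$ as above, the restriction $\Gamma(V,\mathcal S)\to\Gamma(V\cap W,\mathcal S)$ has dense range.*

*Proof.* It suffices to treat $\mathcal S=\mathcal O^F$ and $\tau_\delta$. If $V=U$, extend a given function from $U\cap W$ to $W$ and expand it.

In general, embed $V$ by $j\colon V\to Y'$ as in Lemma 3.2. Then $x\mapsto(x,j(x))$ embeds $V$ as a closed direct submanifold of $Y\oplus Y'$, and $V\cap W$ becomes its intersection with $W\times Y'$. So the first case applies. ∎

Given a closed direct submanifold $U\subset Y$ and a compact convex balanced $L\subset Y$, we write
$$K=U\cap L,\qquad L_k=L+k^{-1}B,\qquad U_k=U\cap L_k.\tag{5.3}$$
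The $U_k$ are Stein. Since $U$ is closed and $L$ is compact, they form a neighborhood basis of $K$ in $U$.

**Proposition 5.3.** *Let $U\subset Y$ be a closed direct submanifold, $\mathcal S\to U$ cohesive, and $T$ a $\tau$-continuous linear map from $\Gamma(U,\mathcal S)$ to a Banach space. One can choose $L$ so that for every $k$ there is a unique $\tau$-continuous linear map $T_k$ on $\Gamma(U_k,\mathcal S)$ with $T\sigma=T_k(\sigma|U_k)$.*

Thus $T$ factors through the sections over any Stein neighborhood of $K$. Uniqueness, which follows from Lemma 5.2, makes the $T_k$ compatible with restriction.

*Proof.* We first extend $T\varphi$ to a continuous map $S'$ on $\mathcal O^F(U_k)$. If $\tau=\tau_0$, then $\|T\varphi f\|\le C\|f\|_Q$ with $Q$ compact. Take $L\supset Q$ and extend by density.

If $\tau=\tau_\delta$, take $L$ from Lemma 5.1, applied to $p(g)=\|T\varphi(g|U)\|$. For $g\in\mathcal O^F(L_k)$ put
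$$Sg=\sum_mT\varphi(g_m|U).\tag{5.4}$$
By (5.2) on a neighborhood of $L$, the series converges uniformly and boundedly on locally bounded sets. Thus $S$ is continuous, and $Sg=T\varphi(g|U)$ for entire $g$.

Apply Lemma 5.2 on $Y$ to the sheaf of $F$-valued germs vanishing on $U$. It shows that any $g$ vanishing on $U_k$ is a limit of entire functions vanishing on $U$, so that $Sg=0$. Hence $S$ descends to a map $S'$ on $\mathcal O^F(U_k)$. This map is continuous, because locally bounded families extend from $U_k$ to locally bounded families on $L_k$. It extends $T\varphi$, because functions on $U$ extend to $Y$.

In both cases $S'$ vanishes on $\psi\mathcal O^G(U)$. By Lemma 5.2 it vanishes on $\psi\mathcal O^G(U_k)$, which is the kernel of $\varphi$ over $U_k$. So $S'$ descends to $\Gamma(U_k,\mathcal S)$. ∎

For the compact–open topology we also need a result of Banach–Dieudonné type. Compare Mujica's theorem on scalar germs in [M1].

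**Proposition 5.4.** *Let $U$ be a second countable Stein manifold. A sequentially $\tau_0$-continuous seminorm on $\mathcal O^F(U)$ is $\tau_0$-continuous.*

*Proof.* Embed $U\subset Y$, and write the seminorm as $\|Tf\|$ with $T$ a linear map to a Banach space. It is bounded on locally bounded sets, so Proposition 5.3 applies with $\tau_\delta$.

The resulting $T_k$ are sequentially $\tau_0$-continuous. Indeed, a null sequence on $U_k$, viewed as a $c_0(F)$-valued function, extends to a null sequence on $L_k$. Along it the series (5.4) converges uniformly, and each term tends to $0$. We may therefore regard $T$ as defined on holomorphic functions near $K$ in $Y$. It depends only on the germ along $K$ of the restriction to $U$, and is sequentially $\tau_0$-continuous on $\mathcal O^F(O)$ for every open $O\supset K$. We may assume $K\neq\emptyset$, since otherwise $T=0$.

The bundle $TU\subset U\times Y$ is locally complemented. By Theorem 3.1(b) for Banach bundles, it has a holomorphic complement $\nu$. The map $\nu\ni(x,v)\mapsto x+v$ is locally biholomorphic along the zero section and injective on it, hence biholomorphic near $K\times\{0\}$. Its inverse gives a holomorphic map $r\colon K+\varepsilon B\to U$ that is the identity on $U$ near $K$.

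Let $O_j=K+3^{-j}\varepsilon B$. Since $\pi_n\to1$ uniformly on $K$, the set $\pi_nO_{j+1}$ is relatively compact in $O_j$ for large $n$. If $g_n\in\mathcal O^F(O_{j+1})$ are bounded by $1$, equicontinuity gives $g_n-g_n\circ\pi_n\to0$ in $\tau_0$ on $O_{j+2}$. Hence there are $n_0<n_1<\cdots$ such that for $n\ge n_j$
$$\pi_nO_{j+1}\Subset O_j,\qquad\pi_nO_{j+2}\subset O_{j+1},\qquad\|T(g-g\circ\pi_n)\|\le2^{-j}\|g\|_{O_{j+1}}.$$
Let $Q_j\subset O_j$ be the closure of $\pi_{n_j}O_{j+1}\cup\pi_{n_{j+1}}O_{j+1}$. Then $Q=K\cup\bigcup_jQ_j$ is a compact subset of $O_0$.

Given $f\in\mathcal O^F(U)$, put $f_j=f\circ r\circ\pi_{n_j}$ on $O_1$. Then $f_j\to f\circ r$ in $\tau_0$, and $f_{j+1}\circ\pi_{n_j}=f_j$ near $K$. Also $\|Tf_0\|\le C\|f_0\|_{O_1}$, with $C$ independent of $f$. Therefore
$$\|Tf\|\le\|Tf_0\|+\sum_{j\ge0}2^{-j}\|f_{j+1}\|_{O_{j+1}}\le(C+2)\|f\|_{r(Q)}.\qquad∎$$

**Lemma 5.5.** *Let $\mathcal S$ be cohesive over $U=V_1\cup V_2$, where $U,V_1,V_2$ are Stein. In both topologies the difference map*
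$$\Gamma(V_1,\mathcal S)\oplus\Gamma(V_2,\mathcal S)\to\Gamma(V_1\cap V_2,\mathcal S)$$
*is an open surjection.*

*Proof.* We may assume that $U$ is connected and, since $\varphi$ induces open surjections, that $\mathcal S=\mathcal O^F$. Apply Theorem 3.1(b) to functions with values in $F$, $\ell^\infty(A,F)$ and $c_0(F)$. It shows that the map is onto, that locally bounded families lift to locally bounded families, and that $\tau_0$-null sequences lift to $\tau_0$-null sequences.

The quotient of a $\tau_\delta$-continuous seminorm is therefore $\tau_\delta$-continuous. The quotient of a $\tau_0$-continuous seminorm is sequentially $\tau_0$-continuous, hence continuous by Proposition 5.4. ∎

*Proof of Theorem 4.2.* Statement (b) contains (a). Statement (c), applied with $q=0$ to the covers $\{U\}$ and $\{V_1,V_2\}$, also implies (a).

Assume (a). Fix a set $A$, and for Stein open $V$ let $D(V)$ be the space of continuous linear maps $\Gamma(V,\mathcal S)\to\ell^\infty(A)$. This is a precosheaf. A continuous linear map from a product to a normed space involves only finitely many factors. Hence $C_q(\mathfrak V)$ is the space of continuous linear maps $C^q(\mathfrak V,\mathcal S)\to\ell^\infty(A)$, and the boundary operator is the transpose of $\delta$.

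By (a), Lemma 5.5 and the Hahn–Banach theorem, (2.1) is exact. Thus covers of a Stein set by two Stein sets are good. We claim that every Stein cover $\mathfrak V$ of a Stein open set $U$ is acyclic. The complex splits over the components of $U$, so we may take $U$ connected and embedded in $Y$.

*Step 1. For any $L$ as in (5.3), the cover $\mathfrak V|U_k$ is acyclic for large $k$.*

Choose $\eta>0$ so that each set $U\cap(x+\eta B)$, $x\in K$, lies in a member of $\mathfrak V$. Take $n$ and $k$ so large that $\|x-\pi_nx\|<\eta/8$ on $K$ and $U_k\subset K+\frac\eta8B$. Then $\|x-\pi_nx\|<\eta/4$ on $U_k$.

Let $\lambda$ range over the real and imaginary parts of the first $n$ coordinates, and let $\gamma>0$. Consider the finitely many covers of $U_k$ by two Stein sets
$$U_k\cap\{\lambda<(m+1)\gamma\},\quad U_k\cap\{\lambda>m\gamma\},\qquad m\in\mathbb Z,\quad|m|\gamma\le\sup_{U_k}|\lambda|.$$
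Their common refinement is good by Lemma 2.2(b). On each of its members each $\lambda$ varies by at most $2\gamma$. For small $\gamma$ the members therefore have diameter at most $3\eta/4$, and so lie in members of $\mathfrak V$. By Lemma 2.2(a), $\mathfrak V|U_k$ is acyclic.

*Step 2. The cover $\mathfrak V$ is acyclic.*

Let $z=(z_s)\in C_q(\mathfrak V)$, $q\ge-1$, be a cycle of the augmented complex; for $q=-1$ read $V_s=U$. Apply Proposition 5.3 to each of the finitely many nonzero $z_s$, using an embedding of $V_s$. We obtain compact sets $K_s\subset V_s$ such that $z_s$ comes from $D(O)$ for every Stein neighborhood $O\subset V_s$ of $K_s$.

Choose $L\subset Y$ containing all these $K_s$, and $k$ as in Step 1. Then $z$ is the image of a chain $z'\in C_q(\mathfrak V|U_k)$. By Lemma 5.2 the map $C_\bullet(\mathfrak V|U_k)\to C_\bullet(\mathfrak V)$ is injective. So $z'$ is a cycle, hence a boundary, and then $z$ is a boundary too. This proves the claim, for every $A$.

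*Step 3. Statements (b) and (c) hold.*

Every continuous seminorm on a locally convex space is of the form $\|T\cdot\|$, with $T$ a continuous linear map to some $\ell^\infty(A)$. A continuous seminorm on $C^{q-1}(\mathfrak V,\mathcal S)/\operatorname{Ker}\delta$ thus gives a cycle $T\in C_{q-1}(\mathfrak V)$. By the claim, $T=T'\delta$ with $T'$ continuous. Hence $\delta$ is open onto its image, which is $Z^q(\mathfrak V,\mathcal S)$. This is (b).

For (c), let $\mathfrak V$ be a Stein cover of $M'$ finer than $\mathfrak U$, and $\rho$ the refinement map on cochains. It induces a continuous bijection in cohomology. Consider a continuous seminorm $\|T\cdot\|$ on $H^q(\mathfrak U,\mathcal S)$. By the Hahn–Banach theorem $T$ extends from cocycles to cochains, and the extension is a cycle of the unaugmented complex $C_\bullet(\mathfrak U)$. By the claim and Lemma 2.1,
$$T=T'\rho+T''\delta$$
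with a cycle $T'\in C_q(\mathfrak V)$ and $T''\in C_{q+1}(\mathfrak U)$. Now $\|T'\cdot\|$ is a continuous seminorm on $H^q(\mathfrak V,\mathcal S)$ that pulls back to the given one. So $\rho$ induces a topological isomorphism. Passing to the direct limit gives (c). ∎

## 6. The proofs of Theorems 4.4 and 4.5

In this section the topology is $\tau_\delta$ unless stated otherwise. We write $H^\infty(V,F)$ for the Banach space of bounded functions in $\mathcal O^F(V)$.

**Lemma 6.1.** *Let $\mathcal S$ be a Hausdorff cohesive sheaf over a Stein manifold $V$, with resolution (3.1). Let $\chi\colon\mathcal O^E\to\mathcal S$ be analytic, and suppose $\Gamma(V,\chi\mathcal O^E)$ is closed in $\Gamma(V,\mathcal S)$. For each $x\in V$ there are a neighborhood $V'$ and a constant $C$ such that every $\sigma\in\Gamma(V,\chi\mathcal O^E)$ with $\|\sigma\|_V<1$ satisfies $\sigma|V'=\chi g$ for some $g$ with $\|g\|_{V'}\le C$.*

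*Proof.* The space $X=\{f\in H^\infty(V,F):\varphi f\in\Gamma(V,\chi\mathcal O^E)\}$ is a Banach space. Let $V_n\subset V$ be a basis of Stein neighborhoods of $x$. Since $\mathcal S$ is Hausdorff,
$$X_n=\{(f,g)\in X\oplus H^\infty(V_n,E):\varphi f=\chi g\text{ on }V_n\}$$
is a Banach space as well. The images of the projections $X_n\to X$ cover $X$. By Baire's theorem one of the images is nonmeager, so the corresponding projection is onto and open. ∎

**Lemma 6.2.** *Let $\mathcal S$ be Hausdorff and cohesive, and let $e_a$, $a\in A$, be the unit vectors of $E=\ell^1(A)$. Over any open set, $\vartheta\mapsto(\vartheta e_a)_{a\in A}$ is a bijection from analytic homomorphisms $\mathcal O^E\to\mathcal S$ to locally bounded families of sections of $\mathcal S$.*

*Proof.* Both sides form sheaves, so we can argue locally. There $\vartheta=\varphi\Psi$, with $\Psi$ a bounded holomorphic function valued in $\ell^\infty(A,F)$. Hence $(\vartheta e_a)$ is locally bounded, and locally every such family arises in this way.

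Suppose all $\vartheta e_a=0$. Then the $\Psi e_a$ are uniformly bounded sections of $\operatorname{Ker}\varphi=\psi\mathcal O^G$, which is a closed subsheaf of $\mathcal O^F$. Apply Lemma 6.1 to $\psi\colon\mathcal O^G\to\mathcal O^F$. On a smaller neighborhood we get $\Psi e_a=\psi g_a$ with uniformly bounded $g_a$. So $\Psi$ factors through $\psi$, and $\vartheta=0$. ∎

Combined with Theorem 3.1, the lemma has two consequences for a Hausdorff cohesive sheaf over a Stein manifold $V$.

**(A)** A locally bounded family in $\Gamma(V,\mathcal S)$ lifts to a locally bounded family in $\mathcal O^F(V)$. Hence continuous seminorms are bounded on it, and so is $\|\cdot\|_O$ for some neighborhood $O$ of any given compact set.

**(B)** A locally bounded family of $1$-cocycles of a Stein cover of $V$ is the coboundary of a locally bounded family of $0$-cochains.

*Proof of Theorem 4.4.* Let $U=V_1\cup V_2$ be as in Definition 4.1. We may take $U$ connected and embedded in $Y$, and we fix (3.1) over $U$. Let $T$ be a continuous linear map from $\Gamma(U,\mathcal S)$ to a Banach space. We must show that $T$ is continuous for the topology induced by restriction to $V_1$ and $V_2$.

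Take $K$ and $U_k$ from Proposition 5.3, and denote all the $T_k$ by $T$. We may assume $K\ne\emptyset$. Cover $K$ by finitely many balls $x_i+r_iB$ such that each $O_i=U\cap(x_i+2r_iB)$ lies in $V_1$ or $V_2$. These balls cover some $U_{k_0}$. For $k\ge1$ the sets
$$W^k_i=U_{k_0+k}\cap\big(x_i+(1+1/k)r_iB\big)\subset O_i$$
form a finite Stein cover $\mathfrak W^k$ of $U_{k_0+k}$. For each simplex $t$, the sets $W^k_t$ form a decreasing neighborhood basis of the compact set $K_t=K\cap\bigcap_{i\in t}(x_i+r_i\overline B)$. For cochains put $|c|_k=\max_t\|c_t\|_{W^k_t}$; this decreases with $k$. By (A) there are constants $C_k>0$ with
$$\|Tz\|\le C_k|z|_k,\qquad z\in Z^0(\mathfrak W^k,\mathcal S)=\Gamma(U_{k_0+k},\mathcal S).\tag{6.1}$$

We claim that for each $k$ there is a $k'\ge k$ with the following property.

(6.2) *For every $\eta>0$ there is a neighborhood of $0$ in $C^1(\mathfrak W^k,\mathcal S)$ such that each cocycle $d$ in it with $|d|_k\le2$ satisfies $d|\mathfrak W^{k'}=\delta b$, where $|b|_{k'}\le\eta$.*

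Indeed, by the Vitali property we can cover each $K_t$, $t$ a $1$-simplex, by finitely many open sets $N\subset W^k_t$ so that
$$\nu(d)=\max_{t,N}\|d_t\|_N\to0\qquad\text{as }d\to0\text{ subject to }|d|_k\le2.$$
For some $l\ge k$ these sets $N$ cover $W^l_t$, for every $t$. The cocycles with $\nu(d)\le1$ then form a locally bounded family on $\mathfrak W^l$. By (B) and (A) they are coboundaries of cochains $b$ with $|b|_{k'}\le C$, for some $k'\ge l$ and $C$. Homogeneity gives (6.2). We may assume that $k'$ increases with $k$.

Put $\eta_0=0$ and $\eta_k=2^{-k}/(1+C_{k'}+C_{(k+1)'})$ for $k\ge1$. Let $\mathcal C=\bigoplus_i\Gamma(O_i,\mathcal S)$. Choose continuous seminorms $p_k$ on $\mathcal C$ such that $p_k(c)\le1$ places $\delta c|\mathfrak W^k$ in the neighborhood that (6.2) provides for $\eta_k$. Define
$$A_k=\{c\in\mathcal C:|c|_k\le\eta_k,\ \ p_j(c)\le2^{-k}\text{ for }j<k\},\qquad\mathcal N=\bigcup_n(A_1+\dots+A_n).$$
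A locally bounded subset of $\mathcal C$ is bounded in every $p_j$ and in some $|\cdot|_k$, so it is absorbed by some $A_k$. Hence the convex balanced set $\mathcal N$ is a neighborhood of $0$. To finish, it suffices to show that $\|T\sigma\|\le2$ whenever $\sigma\in\Gamma(U,\mathcal S)$ and $(\sigma|O_i)_i\in\mathcal N$.

Write $(\sigma|O_i)_i=c_1+\dots+c_n$ with $c_k\in A_k$. The $c_k$ need not be cocycles, so we correct them. Put
$$d_k=\delta(c_1+\dots+c_k)=-\delta(c_{k+1}+\dots+c_n).$$
The first expression gives $|d_k|_k\le2$. In the second, $p_k(c_{k+1}+\dots+c_n)\le1$. By (6.2), $d_k=\delta b_k$ on $\mathfrak W^{k'}$ with $|b_k|_{k'}\le\eta_k$. Since $d_0=d_n=0$, we can take $b_0=b_n=0$. Then
$$z_k=c_k-b_k+b_{k-1}\in Z^0(\mathfrak W^{k'},\mathcal S),\qquad|z_k|_{k'}\le2\eta_k+\eta_{k-1},$$
and $\sum_{k=1}^nz_k=\sigma$ near $K$. By (6.1),
$$\|T\sigma\|\le\sum_{k\ge1}C_{k'}(2\eta_k+\eta_{k-1})=\sum_{k\ge1}\eta_k(2C_{k'}+C_{(k+1)'})\le2.\qquad∎$$

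*Proof of Theorem 4.5.* For $\tau_\delta$ we check the hypotheses of Theorem 4.4.

(a) We may assume $\mathcal S$ is plain, and then it is Hausdorff. Suppose a null net is bounded by $C$ on a coordinate ball about $x$. On the ball of half the radius, its members differ from their Taylor polynomials of degree $n$ by at most $2^{-n}C$. The norms of the Taylor coefficients at $x$ are $\tau_\delta$-continuous seminorms. Hence the net tends to $0$ uniformly on the smaller ball; cf. [L1, Lemma 7.2].

For $\tau_0$, take (3.1) over a Stein set $U$. As $\mathcal S$ is locally plain, Theorem 3.1(a) gives local analytic right inverses of $\varphi$. So $\operatorname{Ker}\varphi$ is the sheaf of sections of a Banach bundle. The local right inverses differ by a cocycle in the bundle $\operatorname{Hom}(\mathcal S,\operatorname{Ker}\varphi)$, and Theorem 3.1(b) yields a global right inverse. This embeds $\Gamma(V,\mathcal S)$ topologically in $\mathcal O^F(V)$ for all Stein open $V\subset U$, compatibly with restriction. Finally, $\mathcal O^F$ is $\tau_0$-local, because a compact subset of $V_1\cup V_2$ is a union of compact subsets of $V_1$ and $V_2$.

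(b) Consider first $\mathcal O^F/\mathcal J$. As $\mathcal J$ is cohesive, we can take for $\varphi$ the quotient map. It suffices to work on products of balls $U=B'\times B''$ in which the submanifold is $B'\times\{0\}$. Taking the Taylor polynomial of degree $<k$ in the second variable is a projection of $\mathcal O^F(U)$ with kernel $\Gamma(U,\mathcal J)$, and it preserves local boundedness. It induces a continuous right inverse of $\varphi$, so the sheaf is Hausdorff. By (A) this right inverse preserves local boundedness, and the Vitali property follows from (a). The sheaf $\mathcal J$ is closed in $\mathcal O^F$, and is covered by the next paragraph.

(c) Let $\mathcal T$ be a closed cohesive subsheaf of a Hausdorff cohesive sheaf $\mathcal S'$ with the Vitali property. The inclusion is continuous on sections and preserves local boundedness. So $\mathcal T$ is Hausdorff, and a locally bounded null net of its sections tends to $0$ locally uniformly in $\mathcal S'$. Apply Lemma 6.1 to the last map $\chi$ of a complete resolution of $\mathcal T$. It gives $\|\sigma\|_{V'}\le C\|\sigma\|_V$, with the left side computed in $\mathcal T$ and the right side in $\mathcal S'$. Hence the net tends to $0$ locally uniformly in $\mathcal T$.

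(d) If $V\Subset U$, then $\inf\{\|f\|_V:f\in\mathcal O^F(U),\ \varphi f=\sigma\}$ is a continuous seminorm that dominates $\|\sigma\|_V$. So the Vitali property is automatic. ∎

## 7. An example

Lempert's example in [L1, section 6] is the cokernel of the diagonal operator with entries $(\zeta/m)^{m+1}$, and it is not separated. We repeat each entry infinitely often and perturb each copy by a new coordinate. This makes the cokernel separated, but the discontinuity survives.

**Theorem 7.1.** *For each $q\ge0$ there are an open subset $M$ of a separable Hilbert space, a separated cohesive sheaf $\mathcal S\to M$, and a finite Stein cover $\mathfrak U$ of $M$ such that (1.1) is not a homeomorphism, either for $\tau_\delta$ or for $\tau_0$.*

*Proof.* Let $I=\mathbb N^2$ and $F=\ell^\infty(I)$, with unit vectors $e_i$. On $X=\mathbb C\times\ell^2(I)\times\mathbb C^{q+1}$ use coordinates $(\zeta,x,y)$, $y=(y_0,\dots,y_q)$. For $i=(m,n)\in I$ put
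$$h_i=x_{mn}-(\zeta/m)^{m+1},\qquad H_i=\{h_i=0\}.$$
The family $(h_i)$ is locally bounded, so $\psi(f_i)=(h_if_i)$ is an injective plain endomorphism of $\mathcal O^F$. Let $\varphi\colon\mathcal O^F\to\mathcal S$ be its cokernel.

*The sheaf $\mathcal S$ is cohesive and separated.* We use a division property. Suppose $(f_i)$ is a locally bounded family of Banach valued holomorphic functions, with $f_i=0$ on $H_i$. Each $f_i/h_i$ is holomorphic, since $h_i$ can replace $x_i$ as a coordinate. Moreover, if $\|f_i\|\le C$ on a ball of radius $3r$, then $\|f_i/h_i\|\le C/r$ on the concentric ball of radius $r$. This is clear at points where $|h_i|\ge r$. At other points, apply the maximum principle to the disc of radius $2r$ in the $x_i$ direction, on whose boundary $|h_i|>r$. So $(f_i/h_i)$ is locally bounded.

It follows that $\varphi f=0$ exactly when $f_i|H_i=0$ for all $i$. Analytic homomorphisms $\mathcal O^E\to\mathcal S$ are locally of the form $\varphi\Psi$, with $\Psi=(\Psi_i)$ holomorphic and valued in $\operatorname{Hom}(E,F)=\ell^\infty(I,E^*)$. Their kernels are thus closed under pointwise convergence, which gives condition (i) of separation. If $\varphi\Psi$ annihilates constants, then $\Psi_i|H_i=0$, so $\Psi=\psi\Psi'$ by division. This gives condition (ii), and also the exactness of
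$$0\to\mathbf{Hom}(\mathcal O^E,\mathcal O^F)\xrightarrow{\psi}\mathbf{Hom}(\mathcal O^E,\mathcal O^F)\xrightarrow{\varphi}\mathbf{Hom}(\mathcal O^E,\mathcal S)\to0.$$
By Theorem 3.1(b) for plain sheaves, the sequence stays exact on sections over pseudoconvex sets. Thus $0\to\mathcal O^F\to\mathcal O^F\to\mathcal S\to0$ is a complete resolution.

*A seminorm on cohomology.* Let $M=\{y\ne0\}$, and let $\mathfrak U$ consist of $U_j=\{y_j\ne0\}$, $0\le j\le q$. Put $U=\bigcap_jU_j$. Given $c\in C^q(\mathfrak U,\mathcal S)$, write $c_{0\dots q}=\varphi f$ with $f\in\mathcal O^F(U)$, and set
$$p(c)=\sup_{m,n}\frac{2^m}{(2\pi)^{q+2}}\left|\int_{|\zeta|=2,\ |y_0|=\dots=|y_q|=1}\frac{f_{mn}(\zeta,0,y)}{\zeta^{m+1}}\,d\zeta\,dy_0\cdots dy_q\right|.$$
This does not depend on the choice of $f$, because $h_{mn}(\zeta,0,y)$ is divisible by $\zeta^{m+1}$. It is at most the supremum of $\|f\|$ over the compact torus of integration. So $p$ is a seminorm, continuous in both topologies.

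If $q\ge1$ and $c$ is a coboundary, $f$ can be chosen as a sum of terms each holomorphic across some hyperplane $y_j=0$. Then $p(c)=0$. Thus $p$ is a continuous seminorm on $H^q(\mathfrak U,\mathcal S)$.

Let $c^{mn}$ be the alternating $q$-cochain whose component on $(0,\dots,q)$ is
$$\sigma_{mn}=\varphi\Big(\frac{\zeta^m e_{mn}}{y_0\cdots y_q}\Big).$$
It is a cocycle, since $\mathfrak U$ has only $q+1$ members, and
$$p(c^{mn})=2^m.\tag{7.1}$$

*A refinement.* Let $\mathfrak V$ be the Stein cover by the sets $U_j\cap\{|\zeta|<1\}$ and $U_j\cap\{\zeta\ne0\}$. Each nonzero component of $c^{mn}|\mathfrak V$ is, up to sign, the restriction of $\sigma_{mn}$ to a subset of $U'=U\cap\{|\zeta|<1\}$ or of $U''=U\cap\{\zeta\ne0\}$.

On $U'$ the functions $\zeta^me_{mn}/(y_0\cdots y_q)$ form a locally bounded family, so the $\sigma_{mn}|U'$ form a bounded set. On $U''$ the function $u_{mn}=x_{mn}(m/\zeta)^{m+1}$ equals $1$ along $H_{mn}$, whence
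$$\sigma_{mn}|U''=\varphi\Big(\frac{(u_{mn})^n\,\zeta^me_{mn}}{y_0\cdots y_q}\Big).$$
Fix $m$. As $x\in\ell^2(I)$, each point of $U''$ has a neighborhood on which $|u_{mn}|\le1/2$ for all large $n$. So the sequence $(2u_{mn})^n$ is locally bounded, and $\sigma_{mn}|U''\to0$ in $\tau_\delta$ as $n\to\infty$. Consequently every $\tau_\delta$-continuous seminorm $p'$ on $C^q(\mathfrak V,\mathcal S)$ satisfies
$$\sup_m\ \limsup_{n\to\infty}\ p'(c^{mn}|\mathfrak V)<\infty.\tag{7.2}$$

If (1.1) were a homeomorphism in either topology, $p$ would define a continuous seminorm on $\check H^q(M,\mathcal S)$, and hence on $Z^q(\mathfrak V,\mathcal S)$. There it would be dominated by some $p'$, contradicting (7.1) and (7.2). ∎

For $q=0$ the manifold $M$ is Stein, so [L1, Theorem 4.6] fails as well.

Neither hypothesis of Theorem 4.4 can be omitted. The sheaf above is Hausdorff, while Lempert's example over $\mathbb C$ has the Vitali property, and neither sheaf is local.

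On the other hand, local sheaves need not be Hausdorff, and so need not be separated. Over $\mathbb C$, the cokernel of the inclusion $\mathcal O^{\ell^1}\to\mathcal O^{\ell^2}$ is cohesive, by [L1, Lemma 6.2] and Theorem 3.1(b). It is nonzero. Since $\mathcal O^{\ell^1}(U)$ is dense in $\mathcal O^{\ell^2}(U)$, its spaces of sections are indiscrete, and so it is local.

## 8. Arbitrary cohesive sheaves

Finally we show that all hypotheses on the cohesive sheaf can be dropped, if cocycles are not required to carry the subspace topology.

Let $\mathfrak U$ be a Stein cover and $E$ a Banach space. Evaluating a class $\vartheta\in H^q(\mathfrak U,\mathbf{Hom}(\mathcal O^E,\mathcal S))$ on constant sections gives a linear map
$$E\ni e\mapsto\vartheta e\in H^q(\mathfrak U,\mathcal S).\tag{8.1}$$
Let $\tau_*$ be the finest locally convex topology on $H^q(\mathfrak U,\mathcal S)$ for which the maps (8.1) are continuous, for all $E$ and $\vartheta$. Refinement maps are continuous, and we give $\check H^q(M,\mathcal S)$ the direct limit topology.

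**Theorem 8.1.** *Let $\mathcal S$ be any cohesive sheaf over a locally Stein manifold $M$, let $\mathfrak U$ be a Stein cover, and let $q\ge0$.*

*(a) The map (1.1) is an isomorphism of topological vector spaces for $\tau_*$.*

*(b) If $M$ is Stein and second countable, then $\tau_*=\tau_\delta$ on $\Gamma(M,\mathcal S)$.*

*(c) If $\mathcal S$ is Hausdorff, a seminorm on $H^q(\mathfrak U,\mathcal S)$ is $\tau_*$-continuous exactly when it is bounded on the classes of each locally bounded family of cocycles.*

*Proof.* (a) Refinement of Stein covers is bijective on the cohomology of $\mathcal S$ and of every $\mathbf{Hom}(\mathcal O^E,\mathcal S)$, and it commutes with evaluation. It therefore identifies the families of maps (8.1) for the two covers, and is a homeomorphism. Now pass to the limit.

(b) By (a) we can use the cover $\{M\}$. Every $\vartheta$ is of the form $\varphi\Psi$ with $\Psi$ plain, and $\Psi$ maps the unit ball of $E$ to a locally bounded subset of $\mathcal O^F(M)$. Conversely, any locally bounded subset $A$ lies in such an image, with $E=\ell^1(A)$. So the two topologies have the same continuous seminorms.

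(c) A cocycle representing $\vartheta$ maps the unit ball of $E$ to a locally bounded family of cocycles. Conversely, by Lemma 6.2 a locally bounded family of cocycles indexed by $A$ consists of the values, on the unit vectors, of a single cocycle with coefficients in $\mathbf{Hom}(\mathcal O^{\ell^1(A)},\mathcal S)$. ∎

By (c), for separated sheaves $\tau_*$ is the topology induced by the direct limit of the weighted Banach spaces of cocycles in [L1, section 5]. This is the topology to which the estimates there apply, and Theorem 8.1(a) extends their conclusion to all cohesive sheaves.
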